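# Maslov-zero Lagrangians in ℂⁿ have non-zero π₂: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Li proved that a closed, oriented, spin manifold with $\pi_2=0$ has no Lagrangian embedding in $\mathbb C^n$ with vanishing Maslov class. That proof uses chain-level string topology and Kuranishi structures. We give a short proof from standard facts of microlocal sheaf theory. It consists of one microsupport estimate, one translation and finitely many mapping cones. It also removes the spin hypothesis.

## 1. Introduction

### Known results

Let $n\ge1$. A closed manifold $L$ has no Lagrangian embedding in $\mathbb C^n$ with vanishing Maslov class in each of the following cases.

- $L$ has a metric of non-positive curvature (Viterbo [Vi]).
- $L$ is spin and $H^2(L;\mathbb Q)=0$ (Fukaya–Oh–Ohta–Ono [FOOO, Theorem K]).
- $L$ is spin and aspherical (Fukaya [Fu], Irie [Ir]; see also Cieliebak–Mohnke [CM] for tori).
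- $L$ is oriented and spin, and $\pi_2(L)=0$ (Li [Li1, Theorem 1.1]). Li notes that $b_1(\Omega L)=0$, that is $\pi_2(L)\otimes\mathbb R=0$, is enough.

Some hypothesis is needed, since $S^1\times S^2$ has a Maslov-zero embedding in $\mathbb C^3$ [EEMS].

The only proof of Li's theorem that I know is the original one. It builds chain models of the free and based loop spaces and a closed–open map between them. It then deforms $C_*(\Omega L)$ by virtual fundamental chains of holomorphic discs, and removes the curvature with a bounding chain. See [Li2] for further applications of Floer theory on based loops.

### What is new

**Theorem 1.** *Let $L\subset\mathbb C^n$ be a closed connected Lagrangian submanifold with vanishing Maslov class. Let $k=\mathbb F_2$, or let $k$ be any field if $L$ is spin. Then*
$$\operatorname{Ext}^2(V,V)\neq0$$
*for every non-zero local system $V$ of $k$-vector spaces on $L$, of finite or infinite rank.*

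Here Ext is taken in the category of sheaves of $k$-vector spaces on $L$.

**Corollary 2.** *Under the same hypotheses, $\pi_2(L)\otimes k\ne0$. In particular, no closed manifold with $\pi_2=0$, spin or not, has a Lagrangian embedding in $\mathbb C^n$ with vanishing Maslov class.*

*Proof.* Let $\rho:\tilde L\to L$ be the universal cover and put $V=\rho_!k_{\tilde L}$. The sheaf $\rho^*V$ is constant with stalk $k[\pi_1L]$. By adjunction, universal coefficients and the Hurewicz theorem,
$$\operatorname{Ext}^2(V,V)=H^2(\tilde L;\rho^*V)=\operatorname{Hom}_{\mathbb Z}(\pi_2L,\,k[\pi_1L]).$$
This group vanishes if $\pi_2(L)\otimes k=0$. For the last assertion, apply this with $k=\mathbb F_2$ to a connected component. ∎

Corollary 2 contains Li's theorem, including the version with $\pi_2(L)\otimes\mathbb R=0$. Taking $V=\mathbb Q_L$ in Theorem 1 recovers the result of [FOOO] quoted above. The main contribution is the proof, which uses no holomorphic curves, virtual chains, loop space models or $A_\infty$-structures. As far as I know, the removal of the spin hypothesis is also new.

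### The idea and its sources

We lift $L$ to a Legendrian over $\mathbb R^n\times S^1$ and consider sheaves microsupported on it. Translating once around $S^1$ gives a natural endomorphism $T$ of these sheaves. Because $L$ is embedded, setting $T=0$ turns morphisms of sheaves into morphisms of local systems on $L$. Because $L$ can be displaced by a translation, $T$ is nilpotent. But if $\operatorname{Ext}^2(V,V)=0$, repeated mapping cones produce sheaves on which arbitrarily high powers of $T$ are non-zero.

Several ingredients come from earlier work.

- That obstructions lie in degree 2, and that nothing in degree $-1$ can kill the unit, is the pattern of [FOOO, Theorem K].
- Coefficients from the universal cover were used by Damian [Da] and Abouzaid [Ab].
- The translation morphisms, and their vanishing under displacement, are due to Tamarkin [Ta].
- Asano and Ike [AI] applied Guillermou's doubling over $M\times S^1$ to rational Lagrangians.
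- Ike and Kuwagaki [IK] developed a general theory of sheaf-theoretic bounding cochains. We do not need it. Its role is played by the elementary Proposition 3.

**Conventions.** $\mathrm{Sh}(Y)$ is the derived $\infty$-category of sheaves of $k$-vector spaces on $Y$, with no finiteness conditions. The results of [KS] that we use hold in this setting; see [RS] and [KL, §2]. All functors are derived. From now on, $\operatorname{Hom}$ is the complex of morphisms and $\operatorname{Hom}^i$ is its $i$-th cohomology. We write $\mathcal H^i$ for cohomology sheaves.

## 2. The algebraic argument

**Proposition 3.** *Let $\mathcal C$ be a $k$-linear stable $\infty$-category whose homotopy category is idempotent complete. Let $T$ be a natural endomorphism of $\mathrm{id}_{\mathcal C}$, let $m:\mathcal C\to\mathrm{Sh}(L)$ be an exact functor, and let $V$ be a local system on $L$. Assume:*

**(a)** *There is a fibre sequence, natural in $F,G\in\mathcal C$,*
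$$\operatorname{Hom}(F,G)\xrightarrow{\ T\ }\operatorname{Hom}(F,G)\xrightarrow{\ m\ }\operatorname{Hom}(mF,mG).$$

**(b)** *There is an $N$ such that $T^N=0$ on every object of $\mathcal C$.*

**(c)** *There is a $D\in\mathcal C$ with $mD\cong V\oplus V[-1]$.*

*If $\operatorname{Ext}^2(V,V)=0$, then $V=0$.*

The model for the proof is the category of torsion $k[[T]]$-modules, with $mG=[G\xrightarrow{T}G]$ in degrees 0 and 1. There the construction below produces the inclusions $k[T]/T\to k[T]/T^2\to\cdots$.

*Proof.* Write $h^i(G)=\mathcal H^i(mG)$. Call $G$ *good* if $h^0(G)\cong h^1(G)\cong V$ and all other $h^i(G)$ vanish. If $G$ is good, then
$$mG\cong V\oplus V[-1],$$
because the truncation triangle of $mG$ is classified by an element of $\operatorname{Ext}^2(V,V)=0$.

**Step 1.** *There are a good object $A$ and a map $\eta:V\to mA$, invertible on $\mathcal H^0$, such that every map $V\to mG$ equals $m(\phi)\circ\eta$ for some $\phi:A\to G$.*

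Form the fibre sequence $K\xrightarrow{p}D\xrightarrow{T}D$. The cone of $T$ acting on $\operatorname{Hom}(D,G)$ is $\operatorname{Hom}(K,G)$. By (a), it is also $\operatorname{Hom}(mD,mG)$. So there is an isomorphism
$$\operatorname{Hom}^0(K,G)\cong\operatorname{Hom}^0(mD,mG),\tag{1}$$
natural in $G$, which takes $g\circ p$ to $m(g)$.

By Yoneda's lemma, (1) has the form $\phi\mapsto m(\phi)\circ\kappa$ for some $\kappa:mD\to mK$. Taking $\phi=p$ gives $m(p)\circ\kappa=\mathrm{id}$. Thus $\kappa$ splits the triangle $mD[-1]\to mK\to mD$. Hence $\kappa$ is invertible on $\mathcal H^0$, and
$$mK\cong V\oplus V[-1]^{\oplus2}\oplus V[-2].\tag{2}$$

By (c), the right side of (1) is the direct sum of the functors $\operatorname{Hom}^0(V,mG)$ and $\operatorname{Hom}^0(V[-1],mG)$. Since idempotents split, $K=A\oplus A'$, where $A$ and $A'$ corepresent these two functors. Correspondingly $\kappa=\eta\oplus\eta'$, where $\eta:V\to mA$ and $\eta':V[-1]\to mA'$ are the universal maps. In particular, $\eta$ is invertible on $\mathcal H^0$.

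The second functor is a shift of the first, so $A'\cong A[-1]$. Therefore
$$h^i(K)\cong h^i(A)\oplus h^{i-1}(A).$$
Comparing with (2), we find that $h^i(A)=0$ for $i\ne0,1$, that $h^0(A)\cong h^0(K)\cong V$, and that $h^1(A)\cong h^2(K)\cong V$. So $A$ is good.

**Step 2.** *Every good $G$ has a map $\iota:G\to G'$ to a good object such that $h^0(\iota)$ is invertible and $h^1(\iota)=0$.*

By Step 1, the inclusion of the summand $V[-1]\to mG$ equals $m(\phi)\circ\eta[-1]$ for some $\phi:A[-1]\to G$. It follows that $h^1(\phi)$ is invertible. Let $\iota:G\to G'$ be the map to the cone of $\phi$. The long exact sequence shows that $h^i(G')=0$ for $i\neq0,1$, and reads
$$0\to h^0(G)\to h^0(G')\to h^0(A)\xrightarrow{\ \cong\ }h^1(G)\to h^1(G')\to h^1(A)\to0.$$
This proves the claim.

**Step 3.** Starting from $G_0=D$, Step 2 gives good objects
$$G_0\xrightarrow{\iota}G_1\xrightarrow{\iota}\cdots\xrightarrow{\iota}G_N.$$
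We claim that, for $j\ge1$ and $g\in\operatorname{Hom}^0(G_j,G_N)$,
$$Tg=0\quad\Longrightarrow\quad g\circ\iota=0.\tag{3}$$

Indeed, if $Tg=0$, then by (a) we have $g=\partial y$, where $\partial$ is the connecting map and $y\in\operatorname{Hom}^{-1}(mG_j,mG_N)$. Each $mG_i$ lies in degrees $\le1$, and $mG_N[-1]$ lies in degrees $\ge1$. So
$$\operatorname{Hom}^{-1}(mG_i,mG_N)=\operatorname{Hom}^0\big(h^1(G_i),h^0(G_N)\big).$$
Since $h^1(\iota)=0$, we get $y\circ m(\iota)=0$. By naturality, $g\circ\iota=\partial(y\circ m(\iota))=0$. This proves (3).

Let $g_j:G_j\to G_N$ be the composite of the maps $\iota$, with $g_N=\mathrm{id}$. By (b), $T^Ng_N=0$. If $T^jg_j=0$ with $j\geq 1$, then (3) applied to $T^{j-1}g_j$ gives $T^{j-1}g_{j-1}=0$. By descending induction, $g_0=0$. But $h^0(g_0):V\to V$ is invertible. Hence $V=0$. ∎

## 3. Standard facts about sheaves

For $\theta>0$, let $X=X_\theta=\mathbb R^n\times(\mathbb R/\theta\mathbb Z)$, with coordinates $(x,t;\xi,\tau)$ on $T^*X$. Write $SS(F)\subset T^*X$ for the microsupport of $F$, and $SS^\infty(F)$ for the corresponding subset of the cosphere bundle $S^*X$.

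We identify the region $\{\tau>0\}\subset S^*X$ with $\{\tau=1\}$. It carries the contact form $dt+\xi\,dx$, whose Reeb flow is translation in $t$.

### Translations

The vector space $E=\mathbb R^n\times\mathbb R$ acts on $X$ by translations, $a:E\times X\to X$. Write $G^w$ for the translate of a sheaf $G$ by $w\in E$. For $K\in\mathrm{Sh}(E)$, put $K*G=a_*(K\boxtimes G)$.

Let $\gamma\subset E$ be a closed convex cone, and suppose that every covector in $SS(G)$ is non-negative on $\gamma$. The microlocal cut-off lemma [KS, Propositions 3.5.4 and 5.2.3] says that
$$k_\gamma*G\longrightarrow k_{\{0\}}*G=G$$
is an isomorphism. It is stated there on $E$, and follows on $X$ by pulling back along the covering $E\to X$.

For $w\in\gamma$, the restriction $k_\gamma\to k_{\gamma+w}$ therefore gives a natural map
$$c_w:G\to G^w,\qquad\text{with}\qquad c_{w+w'}=c_{w'}\circ c_w.$$
This map is unchanged if $\gamma$ is replaced by a smaller cone containing $w$. For $w=(0,s)$ we write $G^s$ and $c_s$. Similarly, $\Lambda^s$ denotes the translate of a subset $\Lambda\subset S^*X$.

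### Microlocalization

Let $\Lambda\subset\{\tau>0\}$ be a compact real-analytic Legendrian submanifold without boundary. Let $\mathcal C(\Lambda)\subset\mathrm{Sh}(X)$ be the full subcategory of compactly supported sheaves with $SS^\infty\subset\Lambda$. It is closed under shifts, cones and direct summands, so its homotopy category is idempotent complete.

Let $\mu sh(\Lambda)$ be the category of microsheaves on $\Lambda$. It consists of the global sections of the sheafification of the presheaf on $S^*X$
$$\Omega\longmapsto\{F:SS^\infty(F)\cap\Omega\subset\Lambda\}\big/\{F:SS^\infty(F)\cap\Omega=\emptyset\}.$$
The tautological exact functor $F\mapsto m_\Lambda F\in\mu sh(\Lambda)$ is defined whenever $SS^\infty(F)\cap\Omega\subset\Lambda$ for some neighbourhood $\Omega$ of $\Lambda$.

We quote three facts.

**Fact A** (microsheaves are local systems; [G1], [G2, Part 10], and [Jin] for $\infty$-categories). *Suppose that $\Lambda$ has vanishing Maslov class, and that $k=\mathbb F_2$ or $\Lambda$ is spin. Then $\mu sh(\Lambda)$ is equivalent to the full subcategory of $\mathrm{Sh}(\Lambda)$ of locally constant objects.*

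The general hypothesis is "relatively spin". This means spin here, because $X$ is parallelizable.

**Fact B** (the Sato–Sabloff sequence; [KL, §4]). *For sufficiently small $\varepsilon>0$ there is a fibre sequence, natural in $F,G\in\mathcal C(\Lambda)$,*
$$\operatorname{Hom}(F,G^{-\varepsilon})\xrightarrow{\ c_\varepsilon\ }\operatorname{Hom}(F,G)\xrightarrow{\ m_\Lambda\ }\operatorname{Hom}(m_\Lambda F,m_\Lambda G).$$

**Fact C** (Guillermou's doubling; [G2], and in this generality [NS, §7] and [KL, §4]). *Let $V\in\mu sh(\Lambda)$. For every sufficiently small $\varepsilon>0$ there is a sheaf $W\in\mathcal C(\Lambda\sqcup\Lambda^\varepsilon)$ with*
$$m_\Lambda(W)\cong V,\qquad m_\Lambda(W^{-\varepsilon})\cong V[-1].$$

The sheaf $W$ is glued from the sheaves $\operatorname{fib}(c_\varepsilon:F\to F^\varepsilon)$, where $F$ runs over local representatives of $V$. Its support and its two microlocalizations are read off from this functorial formula. The normalization in [KL] differs from ours by a translation and a shift.

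The statements in [KL] concern an arbitrary Reeb flow on $S^*X$, acting on sheaves as in [GKS]. To specialize them, extend $dt+\xi\,dx$ from a large region $\{|\xi|\le C\tau\}$ to a translation-invariant contact form on $S^*X$. On sheaves microsupported in that region, the flow acts by translation and its continuation maps are the $c_s$. Since all supports are compact, one may also replace $\mathbb R^n$ by a large torus when applying these statements.

Facts A–C contain no obstruction to Lagrangian embeddings. They involve only local models and arbitrarily short Reeb times. They hold for loose Legendrians, and for the lift of the Whitney immersion of $S^3$, which has $\pi_2=0$ and vanishing Maslov class. The global input is in Lemmas 5 and 6 below.

## 4. Proof of Theorem 1

### The Legendrian lift

Identify $\mathbb C^n$ with $T^*\mathbb R^n$, with coordinates $(x,y)$ and Liouville form $\lambda=y\,dx$. Replacing $L$ by the graph of a small closed 1-form $\alpha$ in a Weinstein neighbourhood changes $[\lambda|_L]$ by $[\alpha]$. So we may assume that this class is rational and, after a dilation, integral. Then $\lambda|_L=df$ for a function $f:L\to\mathbb R/\mathbb Z$.

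For $\theta=1/d$, with $d$ a positive integer, define the Legendrian
$$\Lambda_\theta=\{(x,\ f(x,y)\bmod\theta;\ -y,\ 1):(x,y)\in L\}\subset S^*X_\theta.$$
A closed Legendrian can be $C^1$-approximated by real-analytic ones [CE, Corollary 6.25]. After a further small perturbation, we may therefore assume that $\Lambda_1$, and hence every $\Lambda_\theta$, is real analytic. All these changes keep $L$ embedded and preserve its Maslov class.

The projection $(x,t;\xi,1)\mapsto(x,-\xi)$ identifies $\Lambda_\theta$ with $L$, and $\Lambda_\theta$ has vanishing Maslov class. Since $L$ is embedded,
$$\Lambda_\theta^{\,s}\cap\Lambda_\theta=\emptyset\qquad\text{for }s\notin\theta\mathbb Z.\tag{4}$$

### The data for Proposition 3

Let $V$ be a local system on $L$. By Fact A, identify $\mu sh(\Lambda_1)$ with the category of locally constant objects of $\mathrm{Sh}(L)$. Apply Fact C to $\Lambda_1$ and $V$, taking $\varepsilon=\theta=1/d$ for a large integer $d\geq 3$. This gives a sheaf $W$ on $X_1$. Fix this $\theta$ from now on.

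The $d$-fold covering $\varpi:X_1\to X_\theta$ maps $\Lambda_1$ diffeomorphically onto $\Lambda_\theta$. Microsheaves are defined locally, so $\varpi^*$ identifies $\mu sh(\Lambda_\theta)$ with $\mu sh(\Lambda_1)$. Put
$$\mathcal C=\mathcal C(\Lambda_\theta),\qquad mG=m_{\Lambda_\theta}(G)=m_{\Lambda_1}(\varpi^*G)\in\mathrm{Sh}(L).$$
Translation by $\theta$ is the identity of $X_\theta$, so
$$T=c_\theta:G\to G^\theta=G$$
is a natural endomorphism of $\mathrm{id}_{\mathcal C}$. We now check (c), (b) and (a).

**Lemma 4.** *The sheaf $D=\varpi_*W$ lies in $\mathcal C$, and $mD\cong V\oplus V[-1]$.*

*Proof.* The covering $\varpi$ maps both $\Lambda_1$ and $\Lambda_1^\theta$ onto $\Lambda_\theta$, so $D\in\mathcal C$. We have
$$\varpi^*D=\bigoplus_{j=0}^{d-1}W^{-j\theta}.$$
By (4) for $\Lambda_1$, only the summands with $j=0$ and $j=1$ can have microsupport meeting $\Lambda_1$. By Fact C, they contribute $V$ and $V[-1]$. ∎

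**Lemma 5.** *There is an $N$ such that $T^N=0$ on every $G\in\mathcal C$.*

*Proof.* Choose $R$ with $L\subset\{|x|<R,\ |y|<R\}$. The sheaf $G$ is locally constant on $\{|x|>R\}$ and has compact support, so it is supported in $\{|x|\le R\}$.

Every covector in $SS(G)$ satisfies $|\xi|\le R\tau$. It is therefore non-negative on the cone $\gamma=\{(v,s):s\ge R|v|\}$. Choose $v$ with $|v|=3R$, and choose $N$ with $N\theta\ge6R^2$. Then both vectors $w_\pm=(\pm v,N\theta/2)$ lie in $\gamma$, and
$$T^N=c_{N\theta}=c_{w_-}\circ c_{w_+}.$$
The map $c_{w_+}:G\to G^{w_+}$ is zero, because its source and target have disjoint supports. ∎

**Lemma 6.** *For $F,G\in\mathcal C$ and $0<s<\theta$, the map $c_s:\operatorname{Hom}(F,G)\to\operatorname{Hom}(F,G^s)$ is an isomorphism.*

*Proof.* Let $q$ and $p$ be the projections of $\mathbb R\times X_\theta$ to its first and second factors, and put $a(u,z)=z+(0,u)$. Computing $c_s$ with the ray $\gamma=\{0\}\times[0,\infty)$ shows that the fibre of $c_s:G\to G^s$ is
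$$a_*\big(k_{[0,s)}\boxtimes G\big)\cong a_*\mathcal Hom\big(q^*k_{(0,s]},\,p^*G\big).$$
Here we used $\mathcal Hom(k_{(0,s]},k_{\mathbb R})=k_{[0,s)}$ and [KS, Proposition 3.4.4]. By adjunction, the fibre of the map in the lemma is
$$\operatorname{Hom}(k_{(0,s]},H),\qquad\text{where }H=q_*\mathcal Hom(a^*F,p^*G)\in\mathrm{Sh}(\mathbb R).$$

We estimate $SS(H)$. At a point $(u,z)$, by [KS, Proposition 5.4.5]:

- the covectors in $SS(a^*F)$ are $(\tau,\zeta)$, where $\zeta=(\xi,\tau)$ lies in $SS(F)$ over $z+(0,u)$;
- the covectors in $SS(p^*G)$ are $(0,\zeta')$, where $\zeta'$ lies in $SS(G)$ over $z$.

Since $\tau=0$ forces $\zeta=0$, these two sets meet only in the zero section. By [KS, Proposition 5.4.14], every covector in the microsupport of $\mathcal Hom(a^*F,p^*G)$ then has the form $(-\tau,\zeta'-\zeta)$.

The map $q$ is proper on the support of this sheaf. By [KS, Proposition 5.4.4], a non-zero covector of $SS(H)$ at $u$ must come from a pair with $\zeta=\zeta'\neq0$. Such a pair gives a point of $\Lambda_\theta^{\,u}\cap\Lambda_\theta$, so $u\in\theta\mathbb Z$ by (4). Hence $H$ is constant on $(0,\theta)$, and
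$$\operatorname{Hom}(k_{(0,s]},H)=\operatorname{fib}\Big(\Gamma\big((0,\theta);H\big)\to\Gamma\big((s,\theta);H\big)\Big)=0.\qquad∎$$

### Conclusion

Apply Fact B to $\Lambda_\theta$, with a small $\varepsilon<\theta$. On $X_\theta$ we have $G^{-\varepsilon}=G^{\theta-\varepsilon}$. By Lemma 6, the map $c_{\theta-\varepsilon}$ identifies $\operatorname{Hom}(F,G)$ naturally with the first term of the sequence in Fact B. Since $c_\varepsilon\circ c_{\theta-\varepsilon}=T$, that sequence becomes
$$\operatorname{Hom}(F,G)\xrightarrow{\ T\ }\operatorname{Hom}(F,G)\xrightarrow{\ m\ }\operatorname{Hom}(mF,mG).$$
This is hypothesis (a) of Proposition 3. Lemma 5 is (b), and Lemma 4 is (c). So $\operatorname{Ext}^2(V,V)=0$ implies $V=0$, which proves Theorem 1. ∎
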